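# The split property and Haag duality do not imply the Bisognano–Wichmann property

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a Poincaré covariant vacuum net on four-dimensional Minkowski space whose wedge modular groups and modular conjugations do not act geometrically. The net satisfies Haag duality, additivity, the time-slice axiom and energy nuclearity, hence the split property. It has a superselection sector with Bose statistics and half-integer spin. This answers negatively the question, raised by Guido and Longo in 1995, whether modular covariance can be derived from the split property. It also shows that the condition of geometric modular action does not follow from these axioms.

## 1. Introduction

A *vacuum net* is an isotone, local net $O\mapsto\mathcal A(O)$ of von Neumann algebras on the double cones of $\mathbb R^{1,3}$. It is covariant under a positive energy representation $U$ of $\mathcal P_+^\uparrow$ with a unique vacuum $\Omega$, which is cyclic for every $\mathcal A(O)$. The algebra of any other open region is generated by the double cones it contains.

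For a wedge $W$, let $\Delta_W,J_W$ be the modular objects of $(\mathcal A(W),\Omega)$. Let $\Lambda_W$ be the boosts preserving $W$, and $r_W$ the reflection in its edge. Consider three properties:

- **(BW)** Bisognano–Wichmann property: $\Delta_W^{it}=U(\Lambda_W(-2\pi t))$.
- **(MC)** Modular covariance: $\Delta_W^{it}\mathcal A(O)\Delta_W^{-it}=\mathcal A(\Lambda_W(-2\pi t)O)$.
- **(PCT)** Modular PCT symmetry: $J_W\mathcal A(O)J_W=\mathcal A(r_WO)$.

Clearly (BW) implies (MC). Guido and Longo proved that (MC) implies (PCT) and the connection between spin and statistics [GL]. The condition of geometric modular action (CGMA) implies $J_W\mathcal A(W_0)J_W=\mathcal A(r_WW_0)$ for all wedges $W,W_0$ [BDFS, BFS].

Buchholz, Florig and Summers used the CGMA to characterize vacuum states. They expected their conditions to single out the vacua of physical interest; the exceptions they cite are not Lorentz invariant [BFS, §4]. The underlying problem is whether geometric modular action follows from the standard axioms.

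**Previous results.** Borchers showed that $\Delta_W$ and $J_W$ always have the right commutation relations with the translations [Bo]. Property (BW) holds for finite-component Wightman fields [BW] and for conformal nets [BGL]. It also holds for asymptotically complete theories with suitable massive [Mu] or massless [DM] particle content. See [BY, Mo, MNO] for other criteria.

Three kinds of counterexample are known.

- Infinite-component free fields [St, OT, Mo] violate (BW). They satisfy (MC) and are not split.
- The fields of [Yn, GY] violate (MC). They are not Lorentz covariant.
- Morinelli and Neeb [MN] obtained Poincaré covariant wedge nets violating (MC) by tensoring with an infinite-dimensional representation of the Lorentz group.

The split property makes $U$ unique [BGL, Thm. 3.1] and so excludes the first kind. Guido and Longo therefore proposed it as "a natural candidate for a derivation of the modular covariance property by first principles" [GL, Introduction]. To my knowledge this has remained open, with or without duality assumptions.

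**Theorem 1.** *There is a vacuum net $\mathcal A$ with a mass gap and the following properties.*

*(a) Haag duality: $\mathcal A(O')'=\mathcal A(O)$ for every double cone $O$.*

*(b) Additivity and time-slice axiom: if double cones $O_i$ cover the closed base of $O$, then $\mathcal A(O)\subset\bigvee_i\mathcal A(O_i)$.*

*(c) Nuclearity: if $H$ is the Hamiltonian, the map $\mathcal A(O)\ni A\mapsto e^{-\beta H}A\Omega$ has nuclear norm at most $\exp(C_O\beta^{-481})$ for all $\beta>0$. By [BDF], $\mathcal A$ therefore has the split property.*

*(d) $\mathcal A$ has a localizable $\mathbb Z_2$-sector with Bose statistics and half-integer spin.*

*(e) (PCT), (MC) and (BW) all fail.*

*(f) The CGMA fails.*

A much simpler variant treats wedge duality.

**Theorem 2.** *There is a vacuum net with (c), (d), (e) and $\mathcal A(W')'=\mathcal A(W)$ for all wedges $W$.*

I do not know whether the net of Theorem 1 also satisfies wedge duality. Nor is $C_O$ claimed to be proportional to the volume, as in the original condition of [BuW]; property (c) is the nuclearity condition of [BDF]. The charged sector has infinite mass degeneracy, as it must by [DHR].

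**Idea of the proof.** We start from an infinite-component free field, as in [St, OT], which carries two commuting local invariant operators $X,\tilde X$. We require local wave functions to vanish on infinitely many complex hypersurfaces on which $X$ or $\tilde X$ is constant. This is a covariant version of the momentum-space weights of [Yn]. It makes large internal quantum numbers cost energy, which gives nuclearity, but it destroys duality.

We restore duality one hypersurface at a time, by a self-dual coupling to an auxiliary field of very high spin. The coupling is modelled on elementary modifications of vector bundles. Localized states of high spin have high energy (compare [LMPR] for helicity). At moderate energies the coupling therefore acts like the original vanishing condition, and nuclearity survives.

## 2. Wave functions on the complex mass shell

### 2.1 Localization

Let $Q=\{p\in\mathbb C^4:p\cdot p=1\}$. Let $Q_{\mathbb R}$ be its real part, with both sheets. Put $d\mu=d^3p/|p_0|$, $\varepsilon=\operatorname{sgn}p_0$ and $\underline p=p_0+\vec p\cdot\vec\sigma$. On $Q$ we have $\underline p^{-1}=p_0-\vec p\cdot\vec\sigma$. The group $SL(2,\mathbb C)$ acts by $\underline{gp}=g\underline pg^*$.

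Write $O_R=\{|x_0|+|\vec x|<R\}$. Its closed base is $B_R=\{x_0=0,\ |\vec x|\le R\}$. Causal complements are taken open.

For open $Z\subset\mathbb R^d$, let $\mathcal D(Z)$ consist of the $f\in C_c^\infty(Z)$ with $\hat f(k)=O(e^{-N|k|^{1/2}})$ for all $N$. On spacetime, $\hat f(p)=\int f(x)e^{ip\cdot x}dx$. We use the standard properties of this Gevrey class [Bj, Ko]: partitions of unity, mollifiers, density of tensor products, invariance under real-analytic multipliers and coordinate changes, and the Paley–Wiener theorem.

Let $F$ be a function on $Q_{\mathbb R}$ with $I_N(F):=\int|F|e^{-N|p_0|^{1/2}}d\mu<\infty$ for some $N$. Call $F$ *localized in $O$* if
$$\int\varepsilon\,\overline{\hat f}\,F\,d\mu=0\qquad\text{for all }f\in\mathcal D(O').$$
Multiplication by polynomials preserves localization. If $f\in\mathcal D(O)$, then $\hat f$ is localized in $O$, by locality of the free field. Write $F=F^0(\vec p)+p_0F^1(\vec p)$.

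**Lemma 1.** *$F$ is localized in $O_R$ if and only if $F^0,F^1$ are Fourier transforms of ultradistributions supported in $\{|\vec x|\le R\}$. In that case they are entire, and for every $\epsilon>0$,*
$$|F^i(\vec p)|\le C\,I_N(F)\exp\big((R+\epsilon)|\operatorname{Im}\vec p|+C|\vec p|^{1/2}\big),\qquad C=C(R,N,\epsilon).\tag{1}$$
*So $F$ extends holomorphically to $Q$, with a bound of the same form.*

*Proof.* The ultradistribution $\int\varepsilon Fe^{-ip\cdot x}d\mu$ solves the Klein–Gordon equation. Its Cauchy data are multiples of the inverse Fourier transforms of $F^1$ and $F^0$. By mollification and finite propagation speed, it vanishes on $O_R'$ exactly when these data vanish outside the ball.

Let $\psi\in\mathcal D(\{|\vec x|<R+\epsilon\})$ equal $1$ near the ball. Then $F^i=(2\pi)^{-3}\hat\psi*F^i$, and the Paley–Wiener estimate for $\hat\psi$ gives (1). ∎

As in [BE, Mu], we continue wave functions along boost orbits. For $p_\perp\in\mathbb R^2$ put $m=(1+p_\perp^2)^{1/2}$ and
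$$p(\theta)=(m\cosh\theta,\,p_\perp,\,m\sinh\theta),\qquad \theta\in\Sigma=\{0\le\operatorname{Im}\theta\le\pi\}.$$
The two edges of $\Sigma$ sweep out the two sheets, and
$$\int\varepsilon F\,d\mu=\int d^2p_\perp\int_{\partial\Sigma}F(p(\theta))\,d\theta.\tag{2}$$

### 2.2 High spin costs energy

For even $n$ let $S_n=\operatorname{Sym}^n\mathbb C^2$. Besides its standard norm $|w|$, it carries for each $p\in Q_{\mathbb R}$ the positive metric
$$\langle w,w'\rangle_p=\langle w,(\underline p^{-1})^{\otimes n}w'\rangle .$$
We have $|g^{\otimes n}w|_{gp}=|w|_p$. Each of $|w|$, $|w|_p$ is at most the other times
$$(2|p_0|)^{n/2}\le(2n)^ne^{|p_0|^{1/2}}.\tag{3}$$

**Lemma 2.** *Fix $R$ and $N$. Let $F:Q_{\mathbb R}\to S_n$ have components localized in $O_R$, and suppose $\int|F|_p^2e^{-N|p_0|^{1/2}}d\mu\le1$.*

*(a) For real $p$ and all $m>1$, we have $|F(p)|_p\le\sqrt{n+1}\;m^{-n/2}e^{Cm|p_0|}$, with $C=C(R,N)$.*

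*(b) Fix $p_\perp$, a number $c>0$, and a compact set $\Gamma$ in the interior of $\Sigma$. Then $c^n\sup_{\theta\in\Gamma}|F(p(\theta))|\to0$ as $n\to\infty$, uniformly in $F$.*

*Proof.* By the criterion of Lemma 1, the scalar function $|F(p)|_p^2$ is localized in $O_{2R}$. Apply (1) to it. After dividing $F$ by a constant and enlarging $N$, both independently of $n$, we may assume $|F(p)|_p\le e^{N|p_0|^{1/2}}$ on $Q_{\mathbb R}$.

Put $\gamma(\theta)=\operatorname{diag}(e^{\theta/2},e^{-\theta/2})$ and $\Phi(\theta)=\gamma(-\theta)^{\otimes n}F(p(\theta))$. We have $\underline{p(\theta)}=\gamma(\theta)\underline{p(0)}\gamma(\theta)$, and $\gamma^*=\pm\gamma$ on $\partial\Sigma$. Since $n$ is even, $|\Phi(\theta)|_{p(0)}=|F(p(\theta))|_{p(\theta)}$ on $\partial\Sigma$. Hence
$$\log|\Phi(\theta)|_{p(0)}\le(R+1)m\operatorname{Im}\sinh\theta+2N\sqrt m\,\operatorname{Re}\cosh\Big(\frac\theta2-\frac{i\pi}4\Big)\tag{4}$$
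on $\partial\Sigma$. The left side minus the right side is subharmonic, and by (1) it is at most $C_Fe^{|\operatorname{Re}\theta|/2}$. By Phragmén–Lindelöf, (4) holds on all of $\Sigma$.

Take $p_\perp=(T,0)$ with $T>0$, and $\theta=i\varphi$ with $me^{i\varphi}=1+iT$. Then $p(\theta)=(1,T,0,iT)$. For the spinor $z=(1,i)/\sqrt2$,
$$z^*\gamma(\theta)\,\underline{p(0)}\,\gamma(\theta)^*z=m-T\sin\varphi=1/m .$$
So (4) and the Cauchy–Schwarz inequality give
$$|\langle z^{\otimes n},F(1,t,0,it)\rangle|\le m^{-n/2}e^{(R+1)m+2N\sqrt m}$$
at $t=T$. Rotations about the 2-axis multiply $z$ and $t$ by phases and preserve the hypotheses. The bound therefore holds for $|t|=T$, and by the maximum principle at $t=0$.

Using all rotations, the bound at $t=0$ holds for every unit spinor $z$. For $w\in S_n$, the mean of $|\langle z^{\otimes n},w\rangle|^2$ over unit spinors is $|w|^2/(n+1)$. This proves (a) at $p=(1,\vec0)$.

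A general real $p$ is moved to this point by a boost, and by $p\mapsto-p$ if necessary. This replaces $R$ by $2R|p_0|$ and $N$ by $N\sqrt{2|p_0|}$, which gives (a).

For (b), inequality (4) bounds $|\Phi|_{p(0)}$ on compact subsets of $\Sigma$, uniformly in $n$. By (a), it decays faster than any exponential in $n$ on $[-1,1]$. The two-constants theorem gives the same decay on $\Gamma$. Finally, $|F(p(\theta))|\le C^n|\Phi(\theta)|_{p(0)}$ on $\Gamma$. ∎

### 2.3 The internal space

Let $Y=\mathbb C^2\oplus\mathbb C^2$, regarded as $\mathbb R^8$, with points $y=(\zeta,\chi)$ and action $gy=(g\zeta,g^{*-1}\chi)$. The symplectic form $\omega(y,y')=\operatorname{Re}(\zeta^*\chi'-\chi^*\zeta')$ is invariant. On $V=L^2(Y)$ the Fourier transform
$$\mathsf Fv(y)=(2\pi)^{-4}\int e^{i\omega(y,y')}v(y')\,dy'$$
is a unitary involution commuting with $SL(2,\mathbb C)$.

For real $p$ define the multiplication operators $a=\zeta+\underline p\chi$ and
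$$X=a^*\underline p^{-1}a=\zeta^*\underline p^{-1}\zeta+\chi^*\underline p\chi+2\operatorname{Re}\zeta^*\chi=u(y)\cdot p+c(y).\tag{5}$$
Here $u(y)$ lies in the closed forward cone, $u_0(y)=|y|^2$, and $|c(y)|\le|y|^2$. In particular $|X|\le3|p_0||y|^2$. The last expression in (5) also defines $X$ for complex $p$. The spinor $a$ is covariant and $X$ is invariant.

Put $\tilde a=\mathsf Fa\mathsf F$ and $\tilde X=\mathsf FX\mathsf F$. For real $p$, the kernel $Y_p=\{(-\underline p\chi,\chi)\}$ of $a$ is Lagrangian. The functions of $a$ are therefore generated by the characters $e^{i\omega(\tau,\cdot)}$ with $\tau\in Y_p$. The functions of $\tilde a$ are generated by the translations along $Y_p$. Hence **the components of $a$ and $\tilde a$ are commuting normal operators**. We use their joint functional calculus throughout.

Let $V_\infty$ be the space of $v\in V$ for which
$$\|v\|_N=\|e^{N|y|^{1/2}}v\|+\|e^{N|y|^{1/2}}\mathsf Fv\|$$
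is finite for all $N$. This is the Beurling–Björck space [Bj, GZ]. It is invariant under $\mathsf F$, under $SL(2,\mathbb C)$, and under differential operators with polynomial coefficients. It contains $\mathcal D(Y)$ densely.

If $v\in\mathcal D(Y)$, and $h$ is holomorphic on a fixed neighbourhood of $\operatorname{supp}v$ in $\mathbb C^8$, then Cauchy's estimates give
$$\|hv\|_N\le C_{v,N}\sup|h|.\tag{6}$$
Put $\Xi=|p_0|^{1/2}+|X|^{1/6}+|\tilde X|^{1/6}$. Since $(|p_0||y|^2)^{1/6}\le|p_0|^{1/2}+|y|^{1/2}$, for each $N$ there is an $N'$ with
$$\|e^{N\Xi(p)}v\|\le e^{N'|p_0|^{1/2}}\|v\|_{N'}.\tag{7}$$

### 2.4 Sections

A *fibre* $S$ is a finite direct sum of tensor products of spaces $S_n$, with the metrics $\langle\cdot,\cdot\rangle_p$. Let $\mathcal K(S)=L^2(Q_{\mathbb R};V\otimes S)$, formed with these metrics. It carries the Hermitian form and the unitary representation
$$[\xi,\eta]=\int\varepsilon\langle\xi(p),\eta(p)\rangle_p\,d\mu,\qquad (U_1(x,g)\xi)(p)=e^{ip\cdot x}\,g\,\xi(g^{-1}p).$$
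Let $\mathcal S(Z)$ be the span of the *test sections* $\hat f\otimes v\otimes w$, with $f\in\mathcal D(Z)$, $v\in V_\infty$ and $w\in S$. The fibre will be clear from the context.

A *generalized section* $F$ is an element of the completion of $\mathcal K(S)$ in some norm $\|e^{-N\Xi}\cdot\|$. By (7) it can be paired with test sections. We call it *localized in $O$* if $[\mathcal S(O'),F]=0$.

The fibre metric and its inverse are polynomial in $p$. So $F$ is localized exactly when the components of all the $S$-valued functions $\langle v,F(p)\rangle$ are. By (7) and Lemma 1, a localized $F$ extends holomorphically to $Q$, with components in the dual of $(V_\infty,\|\cdot\|_{N'})$. It satisfies (1) in the dual norm, with $\|e^{-N\Xi}F\|$ in place of $I_N(F)$.

A *polynomial operator* is a matrix of polynomials in $p$ and in the components of $a,a^*,\tilde a,\tilde a^*$. Its adjoint with respect to the fibre metrics is again polynomial. Polynomial operators preserve the spaces $\mathcal S(Z)$, and hence preserve localization. The main example is the covariant operator
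$$\Psi=a^{\otimes n}:V\to V\otimes S_n,\qquad \Psi^*\Psi=X^n.$$

**Lemma 3.** *Fix $S$, $N$, $R$ and $\delta=1+iX/\lambda$ with $\lambda\in\mathbb R\setminus\{0\}$. For a sequence of even $n\to\infty$, let $F_n$ and $F_n'$ be generalized sections with fibres $S$ and $S\otimes S_n$. Suppose that:*

- *$F_n$, $F_n'$ and $\delta^{-1}\big(F_n+(a^{\otimes n})^*F_n'\big)$ are localized in $O_R$;*
- *$e^{-N\Xi}F_n\to e^{-N\Xi}F$ weakly, and $\|e^{-N\Xi}F_n'\|$ is bounded.*

*Then $\delta^{-1}F$ is localized in $O_R$. The same holds with $\tilde X,\tilde a$ in place of $X,a$.*

*Proof.* The second case follows from the first by conjugation with $\mathsf F$. The weak limit $F$ is localized in $O_R$. We must show that
$$\ell(f,v)=\int\varepsilon\,\overline{\hat f}\,\langle v,\delta^{-1}F\rangle\,d\mu$$
vanishes for $f\in\mathcal D(O_R')$ and $v\in\mathcal D(Y)$.

*Step 1: removing $y=0$.* Let $\vartheta\in C_c^\infty(Y)$ equal $1$ near $0$, with $\hat\vartheta(q)=O(e^{-|q|^{3/4}})$. Put $v_\epsilon(y)=\vartheta(y/\epsilon)v(y)$. Then
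$$\|v_\epsilon\|_{N'}\le C\int e^{N'|q/\epsilon|^{1/2}}|\hat\vartheta(q)|\,dq\le Ce^{C\epsilon^{-3/2}}.$$
By (5), $e^{isX}$ translates by $su(y)$ in spacetime and multiplies by a phase. For $|s|\le c\epsilon^{-2}$, the section $e^{isX}(\hat f\otimes v_\epsilon)$ is thus the partial Fourier transform of an element of $\mathcal D(O_R'\times Y)$. It therefore pairs to zero with $F$.

For every $s$ the pairing is at most $C\|v_\epsilon\|_{N'}$, because $e^{isX}$ commutes with $\Xi$. Since $\delta^{*-1}=\int_0^\infty e^{-t}e^{itX/\lambda}dt$, we get
$$|\ell(f,v_\epsilon)|\le C\exp(C\epsilon^{-3/2}-c'\epsilon^{-2})\to0 .$$
So we may assume $0\notin\operatorname{supp}v$.

*Step 2: a contour formula.* A point $x\in O_R'$ satisfies $\vec x\cdot\vec e>R+|x_0|$ for an open set of unit vectors $\vec e$. If $y\ne0$, all but at most two unit vectors satisfy $u_0(y)>|\vec u(y)\cdot\vec e|$. By partitions of unity and a rotation we may therefore assume, for some $\epsilon>0$,
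$$\operatorname{supp}f\subset\{x_3>R+2\epsilon+|x_0|\},\qquad u_0>|u_3|\ \text{ on }\operatorname{supp}v .$$

Fix $p_\perp$. For $y\in\operatorname{supp}v$, the function $X(p(\theta),y)$ is real on $\partial\Sigma$. It tends to infinity as $|\operatorname{Re}\theta|\to\infty$, uniformly for $y$ in a complex neighbourhood of $\operatorname{supp}v$. After shrinking that neighbourhood, we find a rectangular contour $\Gamma$ in the interior of $\Sigma$ such that $1/\delta$ is bounded and holomorphic for $\theta\in\Sigma$ on or outside $\Gamma$.

On $\Sigma$ we have $\operatorname{Im}p_3\ge|\operatorname{Im}p_0|$. Hence, for every $M$,
$$|\hat f(\bar p)|\le C_M\exp\big(-(R+\epsilon)\operatorname{Im}p_3-M|p|^{1/2}\big).$$
Let $\Phi$ be any generalized section localized in $O_R$. By (1), (6) and Cauchy's theorem,
$$\mathcal I_\Phi(p_\perp):=\int_{\partial\Sigma}\overline{\hat f(\bar p)}\,\langle v/\bar\delta,\Phi(p)\rangle\,d\theta=\oint_\Gamma\overline{\hat f(\bar p)}\,\langle v/\bar\delta,\Phi(p)\rangle\,d\theta .$$
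Suppose $\delta^{-1}\Phi$ is also localized in $O_R$. Translating $f$ in the directions $x_1,x_2$ and using (2), we see that the integrable function $\mathcal I_\Phi$ has zero Fourier transform. So $\mathcal I_\Phi=0$ almost everywhere.

*Step 3: the limit.* For almost every $p_\perp$, Step 2 gives $\mathcal I_{F_n}+\mathcal I_{(a^{\otimes n})^*F_n'}=0$ for all $n$.

By (1), evaluation at a point of $\Gamma$ is weakly continuous on localized sections, with a uniform bound. So $\mathcal I_{F_n}(p_\perp)\to\mathcal I_F(p_\perp)$.

By (6), the second term is at most $C^n$ times the supremum over $\Gamma$ of the dual norm of $F_n'(p)$. Apply Lemma 2(b) to the $S_n$-valued components of $\langle v',F_n'\rangle$, where $\|v'\|_{N'}\le1$. It shows that this term tends to zero.

Thus $\mathcal I_F=0$ almost everywhere, and $\ell(f,v)=0$ by (2). ∎

## 3. The one-particle net

Let $n_1,n_2,\dots$ be positive even integers, to be chosen in Section 5. Put
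$$(X_j,\Psi_j)=\begin{cases}(X,a^{\otimes n_j}),&j\text{ odd},\\(\tilde X,\tilde a^{\otimes n_j}),&j\text{ even},\end{cases}\qquad d_j=1+\frac{iX_j}{j^6}.$$
Then $|d_j|\ge1$, $d_j+d_j^*=2$, and $\prod_j|d_j|\le e^{C\Xi}$. By dominated convergence, all infinite products below converge on test sections.

Let $S^{(k)}=\bigotimes_{j\le k}(\mathbb C\oplus S_{n_j})$ and $\mathcal K_k=\mathcal K(S^{(k)})$. We have
$$\mathcal K_k=\mathcal K_{k-1}\oplus\mathcal K(S^{(k-1)}\otimes S_{n_k}),$$
and we write $\xi=\xi^{\rm old}+\xi^{\rm new}$ accordingly. Let $\mathcal K$ be the completion of $\bigcup_k\mathcal K_k$.

The coupling is the following row of three blocks, each with values in $\mathbb C\oplus S_{n_j}$:
$$A_j=\Big(d_j\cdot1,\ \ \nu_j,\ \ \frac{d_j}{d_j^*}\,t_j\Big),\qquad \nu_j=\begin{pmatrix}-\Psi_j^*\\1\end{pmatrix},\quad t_j=\begin{pmatrix}1\\\Psi_j\end{pmatrix}.$$
Since $\nu_j^*t_j=0$, the operator $A_j^*A_j$ is polynomial. So is $d_j^*A_j$.

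Let $\iota_0,\iota_1$ be the inclusions of the two summands of $\mathbb C\oplus S_{n_j}$. Then $1=\iota_0t_j^*+\nu_j\iota_1^*$, and hence
$$d_j^*\cdot1=d_j\,\iota_0\Big(\frac{d_j}{d_j^*}t_j\Big)^*+\nu_j\,\iota_1^*\,d_j^* .$$
Adding the adjoint equation and dividing by $2$ gives a bounded constant matrix $C_j$ with $A_jC_jA_j^*=1$.

Put $\mathbf A_k=A_1\otimes\dots\otimes A_k$ and $\mathbf C_k=C_1\otimes\dots\otimes C_k$. The tensor product refers to the matrix indices. All entries commute, so
$$\mathbf A_k^*\mathbf A_k\ \text{ and }\ d_1^*\cdots d_k^*\,\mathbf A_k\ \text{ are polynomial},\qquad \mathbf A_k\mathbf C_k\mathbf A_k^*=1.\tag{8}$$

With $G_k=\prod_{j>k}d_j$, define
$$\mathcal T(Z)=\bigcup_kG_k\mathbf A_k\mathcal S(Z),\qquad K(O)=\{\xi\in\mathcal K:[\mathcal T(O'),\xi]=0\}.$$
The union is increasing, because of the first block of $A_{k+1}$. Both families are isotone and covariant. By (8), $\mathbf A_k^*|G_k|^2\mathbf A_k$ is a limit of polynomial operators. Hence $\mathcal T(O)\subset K(O)$.

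To control $K(O)$ we use auxiliary closed subspaces. For $l\ge k$ put $G_{k,l}=(d_{k+1}^*\cdots d_l^*)^{-1}G_l$ and
$$L_{k,l}(O)=\{\xi\in\mathcal K_k:(G_{k,l}\mathbf A_k)^*\xi\text{ is localized in }O\},\qquad L_k(O)=\bigcap_{l\ge k}L_{k,l}(O).$$
Since $G_{k,l}=|d_{l+1}|^2G_{k,l+1}$, the spaces $L_{k,l}(O)$ decrease in $l$. The orthogonal projection of $K(O)$ to $\mathcal K_l$ lies in $L_{l,l}(O)$. Letting $l\to\infty$ shows that
$$G_k^{-1}\mathbf A_k^*\xi\ \text{ is localized in }O\text{ for every }\xi\in L_k(O).\tag{9}$$
By (8) and (9), $L_k(O)$ is contained in
$$M_k(O)=\{\xi\in\mathcal K_k:\ d_1^*\cdots d_k^*\,G_k^{-1}\xi\text{ is localized in }O\}.$$
The space $M_k(O)$ is the direct sum of its old and new parts. Its old part does not depend on $n_k$.

## 4. Three estimates

We write $\operatorname{ball}M$ for the closed unit ball of $M$, and $P_E$ for the projection onto $|p_0|\le E$.

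**Lemma 4.** *Fix $R$, integers $l\ge k\ge1$, and $n_1,\dots,n_{k-1}$. For a sequence of values $n_k=n\to\infty$, let $\xi_n\in\operatorname{ball}L_{k,l}(O_R)$. If $\xi_n^{\rm old}\to\xi$ weakly, then $\xi\in L_{k-1,l}(O_R)$.*

*Proof.* Write $d=d_k$, $\Psi=\Psi_k$ and $B=G_{k,l}\mathbf A_{k-1}$. The operator $B$ does not depend on $n$. Put
$$F_n=d^*B^*\xi_n^{\rm old},\qquad F_n'=d^*B^*\xi_n^{\rm new},\qquad F=d^*B^*\xi .$$
The three blocks of $A_k$ show that the following sections are localized in $O_R$:
$$F_n,\quad F_n',\qquad d^{*-1}(F_n'-\Psi F_n),\qquad d^{-1}(F_n+\Psi^*F_n').$$
Lemma 3, applied to the last one, shows that $d^{-1}F$ is localized.

Now apply $\Psi^*$ to the third section. The polynomial $\Psi^*\Psi-(ik^6)^n=X_k^n-(ik^6)^n$ is divisible by $d^*$, since $n$ is even. Hence
$$d^{*-1}\big(F_n-(ik^6)^{-n}\Psi^*F_n'\big)$$
is localized. By Lemma 3, so is $d^{*-1}F$. Finally,
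$$(G_{k-1,l}\mathbf A_{k-1})^*\xi=(dd^*)^{-1}F=\tfrac12(d^{-1}F+d^{*-1}F).\qquad∎$$

**Lemma 5.** *Fix $R$, $k\ge1$ and $n_1,\dots,n_{k-1}$. Let $\xi$ range over $\operatorname{ball}M_k(O_R)$.*

*(a) For fixed $E$, $\sup_\xi\|P_E\xi^{\rm new}\|\to0$ as $n_k\to\infty$.*

*There is an $E_*$, independent of $n_k$, such that for all $E\ge E_*$:*

*(b) All the vectors $P_E\xi$ lie within $e^{-E}$ of one subspace of dimension at most $E^{240}$.*

*(c) The part of $P_E\xi$ on which $|X|+|\tilde X|>E^{28}$ has norm at most $e^{-E}$.*

*Proof.* Constants in this proof do not depend on $n_k$. Put
$$b=\prod_{j\le k}\frac{d_j^*}{d_{j+2k}},\qquad\eta=b\xi .$$
Since $X_j=X_{j+2k}$, we have $1\le|b|\le C$. So $b^{-1}$ is a contraction commuting with $P_E$, $X$ and $\tilde X$, and it suffices to treat $\eta$.

The vector $\eta$ is obtained from the localized section $d_1^*\cdots d_k^*G_k^{-1}\xi$ by multiplying with $\prod_{k<j\le2k}d_j\prod_{j>3k}d_j$. Therefore $\eta$, and $d_j^{-1}\eta$ for each $j>3k$, are localized in $O_R$.

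*The new part.* Expand $\eta^{\rm new}$ in an orthonormal basis of $V\otimes S^{(k-1)}$ with its standard norm. Apply Lemma 2(a) with $m=4$ to each coefficient, and sum the squares. For $E\ge1$ this gives
$$\|P_E\eta^{\rm new}\|\le\sqrt{n_k+1}\;2^{-n_k}e^{CE},$$
which proves (a).

From now on let $E$ be large. If $n_k>E^2$, this bound is below $e^{-2E}$, and we may replace $\xi$ by $\xi^{\rm old}$. In either case the fibre now has dimension at most $E^3$ and tensor degree at most $2E^2$.

*A pointwise bound.* Testing with a countable dense set of functions $f$, we see that for almost every $y$ the functions $\eta(\cdot,y)$ and $\eta(\cdot,y)/d_j$, for odd $j>3k$, are localized in $O_R$. So the holomorphic function $\eta(\cdot,y)$ on $Q$ vanishes wherever $X(p,y)=ij^6$, for these $j$. By (1) and (3),
$$|\eta(p,y)|,\ |\eta^0(\vec p,y)|,\ |\eta^1(\vec p,y)|\ \le\ \mathsf m(y)e^{C|\vec p|},\qquad\|\mathsf m\|_{L^2(Y)}\le e^{E^3}.\tag{10}$$

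*Large $y$ costs energy.* Let $p$ be real with $|p_0|\le E$, and let $|y|>E^{13}$. Write $\underline p=\pm gg^*$ and $y'=g^{-1}y$. Then $|y'|^2\ge E^{25}/2$. Choose a unit vector $\vec e\perp\vec u(y')$, and put
$$q(\varphi)=\pm g\,(\cos\varphi,\ i\sin\varphi\,\vec e\,)\in Q .$$
Then $q(0)=p$, and by (5),
$$X(q(\varphi),y)=\pm|y'|^2\cos\varphi+c(y').$$
If $j^6\le E^{25}/2$, the equation $X=ij^6$ prescribes a value of $\cos\varphi$ of modulus at most $2$. It thus has a solution with $|\varphi|\le4$. So $\varphi\mapsto\eta(q(\varphi),y)$ has at least $E^4$ distinct zeros in this disc.

On the circle $|\varphi|=8$ we have $|q(\varphi)|\le CE$. Jensen's inequality and (10) give
$$|\eta(p,y)|\le2^{-E^4}\,\mathsf m(y)\,e^{CE}.$$
Let $D$ be multiplication by the indicator function of $\{|y|\le E^{13}\}$, and let $\tilde D=\mathsf FD\mathsf F$. The same argument applies to $\mathsf F\eta$ with even $j$. Therefore
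$$\|(1-D)P_E\eta\|\le e^{-E^3},\qquad\|(1-\tilde D)P_E\eta\|\le e^{-E^3}.$$
Since $|X|\le3|p_0||y|^2$, this proves (c).

*Finite rank.* The vector $P_E\eta$ is within $2e^{-E^3}$ of $P_E(D\mathsf FD)\mathsf F\eta$. We make two further replacements.

First, replace the kernel $e^{i\omega(y,y')}$ of $D\mathsf FD$ by its Taylor polynomial of degree $\lfloor E^{27}\rfloor$ in $\omega$. The error is below $e^{-E^3}$, because $|\omega|\le E^{26}$.

Second, replace $\eta^0,\eta^1$ by their Taylor polynomials of degree $\lfloor E^4\rfloor$ in $\vec p$. The error is again below $e^{-E^3}$, by (3), (10) and Cauchy's estimate at radius $3E$.

The result lies in a fixed space of dimension at most $2E^3(E^4+1)^3(E^{27}+1)^8\le E^{240}$. This proves (b). ∎

**Lemma 6.** *If $k\ge1$ and $Z\supset B_R$ is open, then $L_k(O_R)\subset\overline{\mathcal T(Z)}$.*

*Proof.* Let $\xi_0\in L_k(O_R)$. It suffices to treat $\xi=\hat\rho\,\xi_0$, where $\rho\in\mathcal D(\mathbb R^4)$ is a mollifier of small support. Put
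$$\eta=\mathbf C_kG_k^{-1}\mathbf A_k^*\xi .$$
By (9), $\eta$ is localized in some $O_{R'}$ with $B_{R'}\subset Z$. By (8), $\xi=G_k\mathbf A_k\eta$.

Choose $M$ so that the pointwise matrix norm of $\mathbf A_k$ is at most $C|d_1d_2|^M$. Put $\varpi=|d_1d_2|^M|G_k|$. By Lemma 5(c) and the decay of $\hat\rho$, the part of $\xi$ on which $|p_0|>E$ or $|X|+|\tilde X|>E^{28}$ has norm $O(e^{-N\sqrt E})$ for every $N$. Hence
$$\|e^{N|p_0|^{1/2}}\varpi\eta\|<\infty\quad\text{for all }N.\tag{11}$$

We now smooth $\eta$ in the internal variable. For $\tau=(\tau_1,\tau_2)\in Y^2$ let $\mathsf T_\tau=e^{i\omega(\tau_1,\cdot)}\mathsf Fe^{i\omega(\tau_2,\cdot)}\mathsf F$. Conjugation by $\mathsf T_\tau$ shifts $a$ and $\tilde a$ by constants. It changes $|X|^{1/2}$ and $|\tilde X|^{1/2}$ by at most $r=2|p_0|^{1/2}|\tau|$. For $t,r\ge0$ we have $|1+i(t+r)^2|\le(1+r)^2|1+it^2|$. So conjugation multiplies $\varpi$ by at most
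$$(1+r)^{4M}\prod_j(1+r/j^3)^2\le e^{Cr^{1/3}}\le e^{C'(|p_0|^{1/2}+|\tau|^{1/2})}.$$

The operator $\mathsf M_s=e^{-s|y|^2}\mathsf Fe^{-s|y|^2}\mathsf F$ is the average of $\mathsf T_\tau$ over a Gaussian measure of variance $O(s)$. By (11), $\|\varpi\mathsf M_s\eta\|$ stays bounded as $s\to0$. Also $\mathsf M_s\eta\to\eta$. Hence $G_k\mathbf A_k\mathsf M_s\eta\to\xi$ weakly, and it remains to treat a fixed $s>0$.

The operator $\mathsf M_s$ has a nondegenerate Gaussian kernel, so it maps $V$ continuously into $V_\infty$. Expand $\eta=\sum_iF_i\otimes v_i$ in an orthonormal basis of $V$. By (7) and (11),
$$G_k\mathbf A_k\mathsf M_s\eta=\sum_iG_k\mathbf A_k(F_i\otimes\mathsf M_sv_i)$$
converges in norm. By Lemma 1, each component of $F_i$ is the restriction to $Q_{\mathbb R}$ of the Fourier transform of a distribution supported in $B_{R'}$. One more mollification in spacetime shows that each term lies in $\overline{\mathcal T(Z)}$. ∎

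## 5. Choice of the spins

**Proposition 7.** *The $n_j$ can be chosen so that, for every double cone $O$:*

*(i) $K(O)\subset\overline{\mathcal T(Z)}$ for every open $Z$ containing the closed base of $O$.*

*(ii) For all large $E$, $P_E\operatorname{ball}K(O)$ lies within $3e^{-E}$ of a subspace of dimension at most $E^{240}$.*

*Proof.* By covariance and isotony it suffices to treat $O_R$ with $R$ rational. Enumerate the positive rationals, and let $\mathcal R_k$ consist of the first $k$ of them. Start with $E_0=0$ and $\Pi_0=0$.

Suppose $n_1,\dots,n_{k-1}$ have been chosen. Choose $E_k\ge E_{k-1}+1$ larger than the numbers $E_*$ of Lemma 5 for all $R\in\mathcal R_k$. Choose a finite rank projection $\Pi_k\ge\Pi_{k-1}$ in $\mathcal K_{k-1}$ whose range contains the first $k$ vectors of fixed orthonormal bases of $\mathcal K_0,\dots,\mathcal K_{k-1}$. This ensures that $\Pi_k\to1$ strongly on $\mathcal K$.

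Then choose $n_k$ so large that the following hold for all $R\in\mathcal R_k$.

- **(α)** For every $l\ge k$ and $\xi\in\operatorname{ball}L_{k,l}(O_R)$, there is $\xi'\in\operatorname{ball}L_{k-1,l}(O_R)$ with $\|\Pi_k(\xi-\xi')\|\le2^{-k}$.
- **(β)** For every $\xi\in\operatorname{ball}L_k(O_R)$, there is $\xi'\in\operatorname{ball}L_{k-1}(O_R)$ with $\|P_{E_k}(\xi-\xi')\|\le e^{-E_k}$.

*This choice is possible.* Suppose (α) fails for some $R$ along a sequence $n_k=n\to\infty$, with witnesses $l_n$ and $\xi_n$. Pass to a subsequence on which $\xi_n^{\rm old}\to\xi'$ weakly, and on which $l_n$ is constant or tends to infinity. By Lemma 4 and monotonicity in $l$, we have $\xi'\in L_{k-1,l_n}(O_R)$ for all $n$ in either case. But $\Pi_k\xi_n=\Pi_k\xi_n^{\rm old}\to\Pi_k\xi'$, a contradiction.

Suppose (β) fails along such a sequence. In the same way we may assume $\xi_n^{\rm old}\to\xi'\in L_{k-1}(O_R)$ weakly. By Lemma 5(b), $P_{E_k}$ is compact on the old part of $M_k(O_R)$, which does not depend on $n$. So $P_{E_k}\xi_n^{\rm old}\to P_{E_k}\xi'$ in norm. By Lemma 5(a), $P_{E_k}\xi_n^{\rm new}\to0$. This is again a contradiction.

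*Proof of (i).* Let $\xi\in\operatorname{ball}K(O_R)$, and take $k$ so large that $R\in\mathcal R_k$. For $l>k$, the projection of $\xi$ to $\mathcal K_l$ lies in $L_{l,l}(O_R)$. Apply (α) at the steps $l,l-1,\dots,k+1$. This gives $\xi_{k,l}\in\operatorname{ball}L_{k,l}(O_R)$ with
$$\|\Pi_{k+1}(\xi-\xi_{k,l})\|\le2^{-k}.$$
A weak cluster point $\xi_k$ as $l\to\infty$ lies in $\operatorname{ball}L_k(O_R)$ and obeys the same bound. Hence $\xi_k\to\xi$ weakly, and Lemma 6 gives (i).

*Proof of (ii).* Let $R\in\mathcal R_k$ and $E_k\le E\le E_{k+1}$. Let $\mathcal Z$ be the subspace that Lemma 5(b) provides for $M_k(O_R)$.

For $k'>k$, repeated use of (β) puts $P_E\xi_{k'}$ within $\sum_{j>k}e^{-E_j}\le2e^{-E}$ of $P_E\operatorname{ball}L_k(O_R)$. It is therefore within $3e^{-E}$ of $\mathcal Z$. This condition is closed and convex, so it passes to the weak limit $\xi$. ∎

Fix such a choice of the $n_j$.

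**Corollary 8.** *If double cones $O_i$ cover the closed base of $O$, then $K(O)\subset\overline{\sum_iK(O_i)}$. The closed span of the $K(O_1)$ with $O_1\subset O'$ is $\overline{\mathcal T(O')}$, so its $[\cdot,\cdot]$-annihilator is $K(O)$. The spaces $K(O)$ together span a dense subspace of $\mathcal K$.*

*Proof.* The first statement follows from Proposition 7(i), a partition of unity, and $\mathcal T(O_i)\subset K(O_i)$.

If $\overline{O_1}\subset O'$, Proposition 7(i) gives $K(O_1)\subset\overline{\mathcal T(O')}$. Any double cone $O_1\subset O'$ lies in a wedge contained in $O'$, so it has arbitrarily small translates whose closure lies in $O'$. The inclusion therefore holds for it too, by continuity of $U_1$. The reverse inclusion for the closed span follows from a partition of unity.

For density, note that $\mathcal T(\mathbb R^4)$ contains $G_0\mathcal S(\mathbb R^4)$ with each fibre $S^{(k)}$. It is thus enough to show that $G_0(p)V_\infty$ is dense in $V$ for real $p$. Its closure is invariant under the characters and translations that generate the functions of $a(p)$ and $\tilde a(p)$. It is therefore invariant under $G_0(p)^{-1}$, so it contains $V_\infty$. ∎

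## 6. Proof of the theorems

### 6.1 The field net

Since all $n_j$ are even, $U_1(0,-1)$ acts by $y\mapsto-y$. It preserves each $K(O)$. Let $\mathcal K_-$ and $K_-(O)$ be the odd parts. Corollary 8 holds for them as well, and the rotation by $2\pi$ acts on $\mathcal K_-$ as $-1$.

Give $\mathcal K_-$ the complex structure $\mathsf i=i\varepsilon$ and the inner product
$$(\xi,\eta)=\operatorname{Re}\langle\xi,\eta\rangle+i\operatorname{Im}[\xi,\eta].$$
Then $U_1$ is a unitary representation of mass one, with positive energy $h=|p_0|$. For a subspace invariant under $i$, the symplectic complement is the $[\cdot,\cdot]$-annihilator.

On the symmetric Fock space over $\mathcal K_-$, let $\mathcal B(O)$ be generated by the Weyl operators $\mathsf w(\xi)$ with $\xi\in K_-(O)$. Let $U$ be the second quantization of $U_1$. Second quantization turns closed spans into generated algebras, and symplectic complements into commutants [Ar].

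By Corollary 8, $\mathcal B$ is a local irreducible net satisfying (a) and (b). It is covariant under the covering group of $\mathcal P_+^\uparrow$, and has a unique vacuum and a mass gap. By the Reeh–Schlieder theorem, $\Omega$ is cyclic for each $\mathcal B(O)$.

### 6.2 Nuclearity

We adapt the occupation number expansion of [BuW]. Let $\mathsf P$ be the real-orthogonal projection onto $K_-(O)$. For $0<\beta\le1$, define the positive $\mathsf i$-linear operator $T$ by
$$T^2=e^{-\beta h}(\mathsf P-\mathsf i\mathsf P\mathsf i)e^{-\beta h}.$$
By Proposition 7(ii), for large $E$ the operator $e^{-\beta h}\mathsf P$ is within $4e^{-\beta E}$ of an operator of real rank at most $2E^{240}$. So $T$ has an orthonormal eigenbasis with eigenvalues
$$\tau_j\le C\exp(-c\beta j^{1/240}),$$
where $C\ge1$ and $c>0$ depend only on $O$.

Between coherent vectors,
$$(e^f,\mathsf w(\xi)e^g)=\exp\big(-\tfrac12\|\xi\|^2+(f,\xi)-(\xi,g)+(f,g)\big).$$
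Given $f$, put $f_\pm=\tfrac12(\pm\mathsf Pf-\mathsf i\mathsf P\mathsf if)$. Then $(f,\xi)=(f_+,\xi)-(\xi,f_-)$ for $\xi\in K_-(O)$. By linearity and weak continuity,
$$(e^f,A\Omega)=e^{-(f_+,f_-)}(e^{f_+},Ae^{f_-})\qquad\text{for all }A\in\mathcal B(O).$$
The right side has modulus at most $\|A\|\exp(\|f_+\|^2+\|f_-\|^2)$. Replacing $f$ by $e^{-\beta h}f$ gives
$$|(e^f,e^{-\beta H}A\Omega)|\le\|A\|\,e^{\|Tf\|^2/2}.$$

Let $c_\alpha(A)$ be the coefficient of $e^{-\beta H}A\Omega$ at the unit vector with occupation numbers $\alpha=(\alpha_j)$ in the eigenbasis of $T$. Cauchy's estimate gives $|c_\alpha(A)|\le\|A\|\prod_j(2\tau_j)^{\alpha_j}$. The mass gap gives $|c_\alpha(A)|\le\|A\|\prod_je^{-\beta\alpha_j}$.

Take the geometric mean of these bounds with weights $\theta$ and $1-\theta$, where $\theta$ is a sufficiently small fixed multiple of $\beta$. This yields
$$|c_\alpha(A)|\le\|A\|\prod_js_j^{\alpha_j},\qquad s_j=e^{-\beta/2}\exp(-c'\beta^2j^{1/240}).$$
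The nuclear norm is therefore at most
$$\prod_j(1-s_j)^{-1}\le\exp\Big(\frac{\sum_js_j}{1-e^{-\beta/2}}\Big)\le\exp(C_O\beta^{-481}).$$
For $\beta\ge1$, the mass gap and the case $\beta=1$ bound it by $1+Ce^{-\beta}$. So $\mathcal B$ satisfies (c).

### 6.3 The observable net

Let $\kappa=U(0,-1)$. This is the parity of the particle number; call its eigenspaces $\mathcal H_\pm$. A subscript $+$ on an algebra denotes its $\kappa$-invariant part. Define
$$\mathcal A(O)=\mathcal B(O)_+|_{\mathcal H_+}.$$
On $\mathcal H_+$ the representation $U$ descends to $\mathcal P_+^\uparrow$. So $\mathcal A$ is a vacuum net with a mass gap. It inherits (c), since restriction to $\mathcal H_+$ is isometric on $\mathcal B(O)_+$.

Each $\mathcal B(O)$ contains an odd self-adjoint unitary, for instance the sign of a nonzero field operator. We claim that for double cones $O_i$ with connected union,
$$\Big(\bigvee_i\mathcal B(O_i)\Big)_+=\bigvee_i\mathcal B(O_i)_+=:\mathcal N.\tag{12}$$
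Choose such unitaries $u_i\in\mathcal B(O_i)$. If $O_i$ meets $O_j$, inserting the square of such a unitary from the overlap shows that $u_iu_j\in\mathcal N$. By connectedness this holds for all $i,j$. So for fixed $i_0$, the space $\mathcal N+u_{i_0}\mathcal N$ is a $*$-algebra containing every $\mathcal B(O_i)$. Taking even parts proves (12).

Property (b) for $\mathcal A$ follows from (12), after discarding the $O_i$ that miss the base of $O$.

Since $O'$ is connected, (12) also gives $\mathcal A(O')=\mathcal B(O')_+|_{\mathcal H_+}$. The commutant of $\mathcal B(O')_+$ is generated by $\mathcal B(O)$ and $\kappa$. Its compression to $\mathcal H_+$ is $\mathcal A(O)$. This proves (a).

The odd local unitaries intertwine the representations on $\mathcal H_+$ and $\mathcal H_-$ in the causal complement of any double cone. They commute at spacelike separation. So $\mathcal H_-$ is a localizable Bose sector, and the rotation by $2\pi$ acts on it as $-1$. This proves (d).

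### 6.4 The modular action is not geometric

Suppose (PCT) holds for $W=\{x_3>|x_0|\}$. Then $g\mapsto J_WU(r_Wgr_W)J_W$ is a representation of $\mathcal P_+^\uparrow$ that acts covariantly on $\mathcal A$ and fixes $\Omega$. A split net has only one such representation [BGL, Thm. 3.1]. Let $R(\varphi)$ be the one-parameter group of rotations about the 1-axis, lifted to $SL(2,\mathbb C)$. It follows that on $\mathcal H_+$,
$$J_WU(R(\varphi))J_W=U(R(-\varphi)).\tag{13}$$

Let $K_-(W)$ be the closed span of the $K_-(O)$ with $O\subset W$. It is a standard subspace; let $j_W$ be its modular conjugation. By (12) and [EO], $J_W$ is the restriction to $\mathcal H_+$ of the second quantization of $j_W$.

Put $z(\varphi)=j_WU_1(R(\varphi))j_WU_1(R(\varphi))$. On two-particle vectors, (13) says that $z(\varphi)\xi\otimes z(\varphi)\xi=\xi\otimes\xi$ for all $\xi$. So $z(\varphi)\xi=\pm\xi$, and continuity in $\varphi$ gives $z(\varphi)=1$. Since $R(\pi)W=W'$,
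$$j_{W'}=U_1(R(\pi))\,j_W\,U_1(R(-\pi))=U_1(R(2\pi))\,j_W=-j_W .$$

For a standard subspace with modular objects $j,\delta$, every nonzero element satisfies $(\xi,j\xi)=(\xi,\delta^{1/2}\xi)>0$. Its symplectic complement has the same conjugation $j$. Take a nonzero $\xi\in K_-(W')$. By locality, $\xi$ also lies in the symplectic complement of $K_-(W)$. So $(\xi,j_{W'}\xi)$ and $(\xi,j_W\xi)$ are both positive, which contradicts $j_{W'}=-j_W$.

Thus (PCT) fails. By [GL], (MC) and (BW) fail too. This proves (e).

By Haag duality, $\mathcal A(O)=\bigcap_{W_0\subset O'}\mathcal A(W_0)'$, where $W_0$ runs over wedges. The geometric action of $J_W$ on wedge algebras that follows from the CGMA would therefore imply (PCT). This proves (f) and completes the proof of Theorem 1. ∎

### 6.5 Proof of Theorem 2

We work in $\mathcal K_0$ and, following an idea of Lutz [Lu], let the generators depend on the size of the region. For a double cone $O$ of invariant radius $r$, put
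$$K^\flat(O)=\overline{G_k\mathcal S(O)},\qquad k=\lceil r\rceil .$$
This family is covariant and isotone. It is local, because each $G_k$ is a limit of polynomial operators. It contains $G_0\mathcal S(O)$, which gives the Reeh–Schlieder property as before. It is contained in $M_k(O)$, so Lemma 5(b) replaces Proposition 7(ii) in §6.2.

Every compact subset of a wedge $W$ lies in arbitrarily large double cones contained in $W$. Also $G_k\phi\to\phi$ for test sections $\phi$. So the wedge subspaces are $\overline{\mathcal S(W)}$. These are the wedge subspaces of countably many free scalar fields, which satisfy duality [BW].

Take odd parts, second quantize, and pass to the $\kappa$-invariant net. The argument of §6.3, with $W$ in place of $O$, gives wedge duality. Properties (c), (d) and (e) follow from §§6.2–6.4 unchanged. ∎

## References

[Ar] H. Araki, A lattice of von Neumann algebras associated with the quantum theory of a free Bose field, *J. Math. Phys.* 4 (1963) 1343.

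[BDF] D. Buchholz, C. D'Antoni, K. Fredenhagen, The universal structure of local algebras, *Commun. Math. Phys.* 111 (1987) 123.

[BDFS] D. Buchholz, O. Dreyer, M. Florig, S. J. Summers, Geometric modular action and spacetime symmetry groups, *Rev. Math. Phys.* 12 (2000) 475.

[BE] D. Buchholz, H. Epstein, Spin and statistics of quantum topological charges, *Fizika* 17 (1985) 329.

[BFS] D. Buchholz, M. Florig, S. J. Summers, An algebraic characterization of vacuum states in Minkowski space II. Continuity aspects, *Lett. Math. Phys.* 49 (1999) 337.

[BGL] R. Brunetti, D. Guido, R. Longo, Modular structure and duality in conformal quantum field theory, *Commun. Math. Phys.* 156 (1993) 201.

[Bj] G. Björck, Linear partial differential operators and generalized distributions, *Ark. Mat.* 6 (1966) 351.

[Bo] H.-J. Borchers, The CPT-theorem in two-dimensional theories of local observables, *Commun. Math. Phys.* 143 (1992) 315.

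[BuW] D. Buchholz, E. H. Wichmann, Causal independence and the energy-level density of states in local quantum field theory, *Commun. Math. Phys.* 106 (1986) 321.

[BW] J. Bisognano, E. H. Wichmann, On the duality condition for a Hermitian scalar field, *J. Math. Phys.* 16 (1975) 985; On the duality condition for quantum fields, *ibid.* 17 (1976) 303.

[BY] H.-J. Borchers, J. Yngvason, On the PCT-theorem in the theory of local observables, arXiv:math-ph/0012020.

[DHR] S. Doplicher, R. Haag, J. E. Roberts, Local observables and particle statistics II, *Commun. Math. Phys.* 35 (1974) 49.

[DM] W. Dybalski, V. Morinelli, The Bisognano–Wichmann property for asymptotically complete massless QFT, arXiv:1909.12809.

[EO] J.-P. Eckmann, K. Osterwalder, An application of Tomita's theory of modular Hilbert algebras: duality for free Bose fields, *J. Funct. Anal.* 13 (1973) 1.

[GL] D. Guido, R. Longo, An algebraic spin and statistics theorem, *Commun. Math. Phys.* 172 (1995) 517.

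[GY] J. Gaier, J. Yngvason, Geometric modular action, wedge duality and Lorentz covariance are equivalent for generalized free fields, arXiv:math-ph/9910032.

[GZ] K. Gröchenig, G. Zimmermann, Spaces of test functions via the STFT, *J. Funct. Spaces Appl.* 2 (2004) 25.

[Ko] H. Komatsu, Ultradistributions I, II, *J. Fac. Sci. Univ. Tokyo IA* 20 (1973) 25; 24 (1977) 607.

[LMPR] R. Longo, V. Morinelli, F. Preta, K.-H. Rehren, Split property for free massless finite helicity fields, arXiv:1806.04967.

[Lu] M. Lutz, *Ein lokales Netz ohne Ultraviolettfixpunkte der Renormierungsgruppe*, Diploma thesis, Hamburg, 1997.

[MN] V. Morinelli, K.-H. Neeb, A family of non-modular covariant AQFTs, arXiv:2205.06037.

[MNO] V. Morinelli, K.-H. Neeb, G. Ólafsson, Orthogonal pairs of Euler elements II: Geometric Bisognano–Wichmann and spin–statistics theorems, arXiv:2603.26390.

[Mo] V. Morinelli, The Bisognano–Wichmann property on nets of standard subspaces, some sufficient conditions, arXiv:1703.06831.

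[Mu] J. Mund, The Bisognano–Wichmann theorem for massive theories, *Ann. Henri Poincaré* 2 (2001) 907.

[OT] A. I. Oksak, I. T. Todorov, Invalidity of TCP-theorem for infinite-component fields, *Commun. Math. Phys.* 11 (1968) 125.

[St] R. F. Streater, Local fields with the wrong connection between spin and statistics, *Commun. Math. Phys.* 5 (1967) 88.

[Yn] J. Yngvason, A note on essential duality, *Lett. Math. Phys.* 31 (1994) 127.
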